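\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\cc}{\mathfrak c}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\pw}{\mathcal P}

\title{A greedy proof of Miller's theorem\\ on ultrafilters with property (s)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller proved that if the real line is not the union of fewer than continuum many meager sets, then some ultrafilter on $\omega$ has Marczewski's property~(s) but is destroyed by adding any real. We give a short proof. Go through the perfect sets, and put a perfect subset of each into the ultrafilter whenever this is possible. One Baire category argument shows that whenever it is not possible, the ultrafilter misses a perfect subset automatically.
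\end{abstract}

\section{Introduction}

For a countably infinite set $N$, identify $\pw(N)$ with the Cantor space $2^N$. A \emph{perfect set} is a nonempty closed subset of $\pw(N)$ without isolated points. A set $X\subseteq\pw(N)$ has \emph{property~(s)} if every perfect set has a perfect subset that is contained in $X$ or disjoint from~$X$. An ultrafilter $\U$ on $N$ \emph{generates an ultrafilter} in an extension $W$ of the universe $V$ if every subset of $N$ in $W$ contains, or is disjoint from, a member of~$\U$.

We write $\covM=\cc$ for the statement that the real line is not the union of fewer than continuum many meager sets. It follows from CH, and from MA. Answering a question of Hru\v s\'ak, Miller proved the following.

\begin{maintheorem}[Miller \cite{Miller}]
Assume $\covM=\cc$. There is a nonprincipal ultrafilter on $\omega$ that has property~(s) and does not generate an ultrafilter in any extension with a new subset of $\omega$. In particular, it is not preserved by Sacks forcing.
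\end{maintheorem}

\paragraph{Previous work.}
The only earlier proof I know is Miller's (Theorem~3 in the arXiv version of \cite{Miller}, whose numbering I follow). It is a recursion of length $\cc$ based on a dichotomy, his Lemma~4: either a perfect subset of the given perfect set can be added to the current filter, or one can construct and add an auxiliary set that keeps a perfect subset out. The proof of the dichotomy has three layers.
\begin{enumerate}
\item[(a)] Finitely many perfect sets are shrunk so that their products are homogeneous for certain relations. The least arity at which the finite intersection property fails, if there is one, yields the auxiliary set.
\item[(b)] A fusion argument combines infinitely many applications of (a).
\item[(c)] To pass from CH to $\covM=\cc$, the partition theorem used in (a) is extended to unions of fewer than $\cc$ analytic sets. This is an induction on arity with two cases, one of which applies Martin's axiom for countable posets to tuples of finite trees.
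\end{enumerate}
Non-preservation is then deduced from a characterization of the ultrafilters preserved by Sacks forcing, his Theorem~1.

Without property~(s), ultrafilters destroyed by every new real exist in ZFC, by Bartoszy\'nski, Goldstern, Judah and Shelah \cite{BGJS}. Chodounsk\'y, Guzm\'an and Hru\v s\'ak \cite{CGH} showed that every ultrafilter containing no set of density zero is an example. We do not use these results.

\paragraph{What is new.}
The contribution is a simpler proof of the same theorem. It rests on two observations.

First, \emph{nothing has to be done to keep a perfect set out of the ultrafilter}. If no perfect subset of $P$ can be added to the current family, then every ultrafilter extending that family already misses a perfect subset of~$P$. So the plain greedy construction works, and no auxiliary sets are needed.

Second, \emph{the relations need only be made open, not homogeneous}. One generic perfect set achieves this for all the relations, of all arities, at once. This replaces (a), (b) and (c), and treats CH and $\covM=\cc$ together.

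We also verify non-preservation directly, using nothing about Sacks forcing except that it adds a real.

From Miller we keep the recursion through the perfect sets and the use of the Baire property of analytic relations. Our initial family is a symmetric variant of his. Lemma~\ref{generic} is a form of Mycielski's theorem \cite{Mycielski}. We prove it in full, by Kuratowski's hyperspace method \cite{Kuratowski}; compare \cite[Theorem~19.1]{Kechris}.

\paragraph{Background.}
We use the following textbook facts.
\begin{itemize}
\item Analytic sets are closed under finite products, finite intersections and Borel images. Every analytic set differs from an open set by a meager set \cite[\S14.A and Theorem~21.6]{Kechris}.
\item The nonempty closed subsets of a Cantor space, with the Hausdorff metric, again form a Cantor space, in which the finite sets are dense \cite[\S4.F and Theorem~7.4]{Kechris}.
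\item If $\covM=\cc$, then fewer than $\cc$ dense open subsets of a Cantor space always have a common point. This restates the hypothesis, since $\mathbb R$ and $2^\omega$ become homeomorphic after a suitable countable set is removed from each.
\end{itemize}

\section{A generic perfect set}

Write $(X)^n$ for the set of $n$-tuples of distinct points of a metric space $X$. It is open in $X^n$.

\begin{lemma}\label{generic}
Assume $\covM=\cc$. Let $P$ be a perfect set, and let $\R$ be a family of fewer than $\cc$ analytic relations $R\subseteq P^n$, where $n\ge1$ depends on $R$. Then there is a perfect $Q\subseteq P$ such that $R\cap(Q)^n$ is open in $Q^n$ for every $R\in\R$.
\end{lemma}

\begin{proof}
For each $R$ choose an open $O_R\subseteq P^n$ with $R\mathbin{\triangle}O_R$ meager. Cover $(R\mathbin{\triangle}O_R)\cap(P)^n$ by countably many compact nowhere dense sets $M\subseteq(P)^n$. In the Cantor space of nonempty closed sets $Q\subseteq P$, consider
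\[
G_M=\{Q: Q^n\cap M=\emptyset\}
\qquad\text{and}\qquad
H_B=\{Q: |Q\cap B|\neq 1\},
\]
for all these sets $M$ and all relatively clopen $B\subseteq P$.

Each $G_M$ is open by compactness. It is dense because any finite set $\{p_1,\dots,p_k\}$ can be moved into $G_M$ by an arbitrarily small perturbation. Indeed, we need only avoid the finitely many conditions $(p_{i_1},\dots,p_{i_n})\in M$ with distinct indices, and each of them defines a nowhere dense subset of $P^k$. Each $H_B$ is open because $B$ is clopen. It is dense because if $Q\cap B=\{p\}$, we can add to $Q$ another point of $B$ close to $p$.

There are fewer than $\cc$ of these dense open sets, so some $Q$ lies in all of them. The sets $H_B$ ensure that $Q$ has no isolated points. The sets $G_M$ ensure that $R\cap(Q)^n=O_R\cap(Q)^n$ for every $R\in\R$.
\end{proof}

\section{The greedy construction}

Call a family of subsets of $N$ \emph{centered} if each of its finite subfamilies has nonempty intersection.

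\begin{proposition}\label{greedy}
Assume $\covM=\cc$. Every analytic centered family $\A\subseteq\pw(N)$ is contained in an ultrafilter with property~(s).
\end{proposition}

\begin{proof}
List the perfect sets as $(P_\alpha:\alpha<\cc)$. Recursively, put $\F_\alpha=\A\cup\bigcup_{\beta<\alpha}Q_\beta$, and let $Q_\alpha$ be any perfect subset of $P_\alpha$ such that $\F_\alpha\cup Q_\alpha$ is centered. If there is none, let $Q_\alpha=\emptyset$. Every $\F_\alpha$ with $\alpha\le\cc$ is centered. Let $\U$ be any ultrafilter containing $\F_\cc$.

Fix $\alpha<\cc$. If $Q_\alpha\ne\emptyset$, then $\U$ contains a perfect subset of $P_\alpha$. Suppose that $Q_\alpha=\emptyset$. We find a perfect subset of $P_\alpha$ disjoint from $\U$.

For each $n\geq1$ and each finite, possibly empty, sequence $Y_1,\dots,Y_m$ of members of $\{\A\}\cup\{Q_\beta:\beta<\alpha\}$, consider the relation
\[
R=\Bigl\{(x_1,\dots,x_n)\in P_\alpha^n:\
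\exists y_1\in Y_1\cdots\exists y_m\in Y_m\ \
x_1\cap\dots\cap x_n\cap y_1\cap\dots\cap y_m=\emptyset\Bigr\}.
\]
These relations are analytic, since the $Y_j$ are analytic and having empty intersection is a closed condition. There are at most $|\alpha|+\aleph_0<\cc$ of them. None meets $\U^n$, because $\F_\alpha\subseteq\U$. Let $Q\subseteq P_\alpha$ be the perfect set that Lemma~\ref{generic} gives for these relations.

The family $\F_\alpha$ is centered, but $\F_\alpha\cup Q$ is not, since $Q_\alpha=\emptyset$. Hence one of the relations $R$ meets $(Q)^n$. As $R\cap(Q)^n$ is open in $Q^n$, there are nonempty relatively clopen sets $B_1,\dots,B_n\subseteq Q$ with
\[
B_1\times\dots\times B_n\subseteq R.
\]
Since $R$ misses $\U^n$, some $B_i$ misses $\U$. This $B_i$ is a perfect subset of $P_\alpha$.
\end{proof}

\section{The initial family}

Now let $N$ be the countably infinite set of clopen subsets of $2^\omega$. Each member of $N$ is a finite union of basic sets $[s]$, $s\in2^{<\omega}$, and is read in an extension of $V$ through this finite description. Say that $C\in N$ \emph{splits} $K\subseteq2^\omega$ if both $K\cap C$ and $K\setminus C$ are nonempty. Put
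\[
S_K=\{C\in N: C\text{ splits }K\},
\qquad
\A=\{S_K: K\subseteq2^\omega\text{ is countably infinite}\}.
\]

\begin{lemma}\label{split}
The family $\A$ is analytic and centered. Every ultrafilter $\U\supseteq\A$ on $N$ is nonprincipal and does not generate an ultrafilter in any extension with a new real.
\end{lemma}

\begin{proof}
The family $\A$ is the image of the $G_\delta$ set of injective sequences in $(2^\omega)^\omega$ under the map $(t_i)_{i\in\omega}\mapsto S_{\{t_i:\,i\in\omega\}}$. This map is Borel, because ``$C$ splits $\{t_i:i\in\omega\}$'' is an open condition for each $C$. So $\A$ is analytic. Given infinite sets $K_1,\dots,K_m$, choose points $a_i,b_i\in K_i$, all $2m$ of them distinct. A clopen set containing every $a_i$ and no $b_i$ splits every $K_i$. So $\A$ is centered.

Let $z\in\U$. Since $z$ meets every member of $\A$, every infinite subset of $2^\omega$ is split by a member of $z$. Therefore
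\begin{equation}\label{finite}
\bigcap_{C\in z}C
\quad\text{and}\quad
\bigcap_{C\in z}(2^\omega\setminus C)
\quad\text{are both finite.}
\end{equation}
In particular $z$ is not a singleton, so $\U$ is nonprincipal.

Let $t\in2^\omega$ be a new real in an extension $W$, and let $x=\{C\in N:t\in C\}$. Fix $z\in\U$. The first set in \eqref{finite}, computed in $V$, is finite and does not contain $t$, so it misses $[s]$ for some initial segment $s$ of $t$. By compactness in $V$, there are $C_1,\dots,C_k\in z$ with $[s]\cap C_1\cap\dots\cap C_k=\emptyset$. This is a statement about finitely many finite strings, so it also holds in $W$. Thus $t\notin C_i$ for some $i$, and $z\not\subseteq x$. The same argument for the second set in \eqref{finite} gives $z\cap x\neq\emptyset$. So $x$ neither contains nor is disjoint from any member of~$\U$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Apply Proposition~\ref{greedy} to the family $\A$ of Lemma~\ref{split}, and transfer the resulting ultrafilter to $\omega$ by a bijection $N\to\omega$.
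\end{proof}

\end{document}
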